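\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\def\sF{\mathscr F} \def\cL{\mathcal L} \def\cP{\mathcal P}
\def\Z{{\mathbb Z}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\def\C{{\mathbb C}} \def\E{{\mathbb E}} \def\N{{\mathrm N}}
\def\ring{\Z[\omega]}
\def\le{\leqslant} \def\ge{\geqslant}
\DeclareMathOperator{\re}{Re}
\renewcommand{\mod}[1]{\,{\rm mod}\,#1}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Non-vanishing of Cubic Dirichlet $L$-Functions]{A Short Proof of
Non-vanishing for Cubic Dirichlet $L$-Functions over the Eisenstein Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-vanishing, Explicit formula, Low-lying zeros, Cubic Dirichlet
characters, Hecke $L$-functions.}

\begin{abstract}
We give a short proof of the theorem of G\"ulo\u{g}lu and Yesilyurt that a
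positive proportion of the cubic Dirichlet $L$-functions over the Eisenstein
field, ordered by conductor, are non-zero at $s=1/2$, provided that these
$L$-functions satisfy the Riemann Hypothesis. We apply the explicit formula to a
test function that varies with the character. No mollifiers, Gauss sums, large
sieve inequalities or moments of $L$-functions are needed, and the proportion
rises from about $\exp(-e^{101.3})$ to $1/7200$.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture going back to Chowla \cite{Chow} predicts that Dirichlet
$L$-functions do not vanish at the central point. For quadratic characters,
\"Ozl\"uk and Snyder \cite{OS} obtained the proportion $15/16$ from the one-level
density of zeros, under the Generalized Riemann Hypothesis (GRH), and
Soundararajan \cite{Sound} obtained $7/8$ unconditionally from mollified moments.

Our subject is the family $\sF$ of primitive cubic characters over
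$K=\Q(\omega)$, $\omega=e^{2\pi i/3}$, defined in \eqref{family} below. Both
methods have been applied to its thin subfamily of residue symbols with
square-free denominator. David and G\"ulo\u{g}lu \cite{DG} reached the proportion
$2/13$ there under GRH, and David, de Faveri, Dunn and Stucky \cite{DFDS} reached
$1/7$ unconditionally; see \cite{DIPP} for higher orders. The thin subfamily has
density zero in $\sF$. For $\sF$ itself, the one-level density was computed in
\cite{DG} under GRH for Fourier support in $(-1,1)$, which just fails to give a
positive proportion. G\"ulo\u{g}lu and Yesilyurt \cite[Theorem 1.1]{GY} then
proved the lower bound $3e^{-e^{101.3}}/(\sqrt3-1)^2$ under GRH. Following the
work of David, Florea and Lal\'in \cite{DFL} over function fields, they combine a
mollified first moment, which requires cancellation in cubic Gauss sums and the
cubic large sieve, with sharp bounds for higher mollified moments. Hong's recent
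improvement \cite{Hong} of \cite{DFL} also rests on a twisted first moment and a
mollifier built from many blocks of primes. We know of no other proof for $\sF$
ordered by conductor. We return to the zeros and prove the following.

\begin{thm}\label{thm:posprop}
Assume GRH for $L(s,\chi)$ for every $\chi\in\sF$. Let $\sF(X)$ be the set of
$\chi\in\sF$ whose conductor has norm $n_\chi\le X$. Then
\[
\liminf_{X\to\infty}\frac{\#\{\chi\in\sF(X): L(1/2,\chi)\ne0\}}{|\sF(X)|}
\ge\frac1{7200}.
\]
\end{thm}

The family and the hypothesis are those of \cite[Theorem 1.1]{GY}, and the
constant is larger. (The limit in that statement is to be read as a lower limit.)
The moment estimates of \cite{GY} are neither used nor reproved here.

\subsection{Statement of Results}

The members of $\sF$ are residue symbols $\chi_{ab^2}$ with $ab$ square-free. We
deduce Theorem \ref{thm:posprop} by an elementary sieve from the next result, in
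which $b$ is small and $a$ runs over a whole residue class.

\begin{thm}\label{thm:class}
Assume GRH for $L(s,\chi)$ for every $\chi\in\sF$. Fix a non-zero $Q\in9\ring$,
and let $X$ be sufficiently large in terms of $Q$. Suppose that
\begin{equation}\label{br}
b\equiv1\mod3,\qquad \N(b)\le X^{1/100},\qquad r\equiv b\mod9 .
\end{equation}
Then, for at least $1/144$ of the $a\equiv r\mod Q$ with $\N(ab)\le X$, the
number $ab^2$ is not a cube and $L(1/2,\chi_{ab^2})\ne0$.
\end{thm}

The usual way to detect a central zero is to sum the Fej\'er kernel
$\widehat f^{\,2}$ over the normalized zeros, where $f$ is the indicator function
of $[-1/2,1/2]$. In a unitary family this bounds the proportion of vanishing by
exactly $1$. We sum $(\widehat f+P\widehat g)^2$ instead, where $g$ is the
indicator function of a shorter interval and $P=P(\chi)$ is a real sum over
primes. The summands are still non-negative, and the total Fourier support is
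still $[-1,1]$. However, $P$ correlates with the primes in the explicit formula,
and the cross term gives a saving. The saving leaves enough room for all
averages to be computed from the equidistribution of $a$ in residue classes.

Several ingredients have precedents. Low moments of sums over zeros were computed
for Dirichlet characters by Hughes and Rudnick \cite{HR}. Radziwi\l\l\ and
Soundararajan \cite{RS} weight the one-level density by powers of a prime sum,
and Lin and Wong \cite{LW} adapt their method to the thin cubic family. In
\cite{RS} the prime sum has length $X^{o(1)}$, and the proportion obtained is that
of the unweighted density. Here its length is a power of $X$, and it is the
source of the gain. The device of sieving out only small square factors, so that
Poisson summation applies, is borrowed from Heath-Brown's treatment of quadratic
twists \cite{HB}.

\section{Preliminary}

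\subsection{Notation}
We write $\N(a)=|a|^2$ and $\widehat u(t)=\int_\R u(x)e^{itx}\,dx$. Throughout,
$X$ is large and
\[
Y=X^{98/99},\qquad \cL=\log Y .
\]
An element of $\ring$ is \emph{primary} if it is $\equiv1\mod3$, and $\varpi$
always denotes a primary prime. Every ideal prime to $3$ has exactly one primary
generator, so primary elements factor uniquely into primary primes. At most two
$\varpi$ have any given norm, $\N(\varpi)\ge4$, and Mertens' estimate for $K$
reads
\begin{equation}\label{mertens}
\sum_{\N(\varpi)\le y}\frac{\log\N(\varpi)}{\N(\varpi)}=\log y+O(1)
\qquad(y\ge1).
\end{equation}

\subsection{Cubic Characters and the Family $\sF$}\label{sec:family}
We take the basic facts from \cite[Chapter 9]{IR}. The cubic residue symbol
$\chi_\varpi=(\frac{\cdot}{\varpi})_3$ is a character of order $3$ modulo
$\varpi$, and $\chi_n$ is defined for primary $n$ by multiplicativity in $n$.
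Cubic reciprocity states that $\chi_n(m)=\chi_m(n)$ for primary $m,n$. If
$n\equiv1\mod9$, then $\chi_n$ is trivial on units and may be viewed as a
character on ideals.

Call a pair $(a,b)$ of primary elements \emph{admissible} if
$ab^2\equiv1\mod9$. The cube of a primary element is $\equiv1\mod9$, so this
condition is equivalent to $a\equiv b\mod9$. The family is
\begin{equation}\label{family}
\sF=\{\chi_{ab^2}: (a,b)\text{ admissible},\ ab\text{ square-free},\ ab\ne1\}.
\end{equation}
Distinct pairs in \eqref{family} give distinct primitive Hecke characters, and
the conductor of $\chi_{ab^2}$ is $ab\ring$.

Now let $(a,b)$ be any admissible pair for which $ab^2$ is not a cube. Write
$ab^2=cd^3$ with $c,d$ primary and $c$ cube-free. Then $c\ne1$ and
$c\equiv1\mod9$. Hence $\chi_{ab^2}$ is induced by $\chi=\chi_c$, and
\begin{equation}\label{induce}
\chi\in\sF,\qquad n_\chi\le\N(ab),\qquad
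\chi(\varpi)=\chi_\varpi(ab^2)\quad\text{for }\varpi\nmid ab .
\end{equation}
The $L$-functions of $\chi$ and $\chi_{ab^2}$ differ by finitely many Euler
factors, none of which vanishes at $1/2$. We call an admissible pair \emph{good}
if $ab^2$ is not a cube and $L(1/2,\chi)\ne0$.

\subsection{Hecke $L$-functions}
For a bounded real function $u$ supported in $[-\sigma,\sigma]$, with
$\sigma\le1$, put
\[
w_u(\varpi)=\frac{\log\N(\varpi)}{\cL}\sum_{k=1}^2\frac1{\N(\varpi)^{k/2}}\,
u\Bigl(\frac{k\log\N(\varpi)}{\cL}\Bigr).
\]
This vanishes for $\N(\varpi)>Y^\sigma$, and
\begin{equation}\label{wbound}
w_u(\varpi)\ll_u\frac{\log\N(\varpi)}{\cL\,\N(\varpi)^{1/2}},\qquad
\sum_\varpi|w_u(\varpi)|\ll_u Y^{\sigma/2}.
\end{equation}

\begin{lem}\label{lem:explicit}
Let $u$ be real, even, continuous and supported in $[-1,1]$, with
$\widehat u(t)\ll(1+|t|)^{-2}$. Let $\chi\in\sF$, and suppose that all
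non-trivial zeros $1/2+i\gamma$ of $L(s,\chi)$ have $\gamma\in\R$. Then, counting
zeros with multiplicity,
\[
\sum_\gamma\widehat u(\gamma\cL)=u(0)\frac{\log n_\chi}{\cL}
-\sum_\varpi w_u(\varpi)\,2\re\chi(\varpi)+O_u\Bigl(\frac1{\cL}\Bigr).
\]
\end{lem}

\begin{proof}
The completed $L$-function is $(3n_\chi)^{s/2}(2\pi)^{-s}\Gamma(s)L(s,\chi)$. For
smooth $u$, the classical explicit formula \cite[Theorem 5.12]{IK} states that
\begin{multline*}
\cL\sum_\gamma\widehat u(\gamma\cL)=u(0)\log\frac{3n_\chi}{4\pi^2}
+\frac1\pi\int_\R\widehat u(t)\re\frac{\Gamma'}{\Gamma}
\Bigl(\frac12+\frac{it}{\cL}\Bigr)dt\\
-\sum_{\mathfrak p}\sum_{k\ge1}
\frac{\log\N\mathfrak p}{(\N\mathfrak p)^{k/2}}\,
u\Bigl(\frac{k\log\N\mathfrak p}{\cL}\Bigr)\,2\re\chi(\mathfrak p^k),
\end{multline*}
where $\mathfrak p$ runs over prime ideals. To extend this to our $u$, convolve
with a smooth even approximate identity and use dominated convergence, noting
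that $\sum_\gamma(1+|\gamma|)^{-2}<\infty$. The integral, the prime above $3$ and
the terms with $k\ge3$ contribute $O_u(1)$. Finally,
$\re\chi(\varpi^2)=\re\chi(\varpi)$ because $\chi^2=\overline\chi$.
\end{proof}

\subsection{Family Related Results}
Counting lattice points in a disc gives
\begin{equation}\label{lattice}
\#\{a\equiv r\mod Q:\N(a)\le y\}=\frac{2\pi y}{\sqrt3\,\N(Q)}+O_Q(\sqrt y)
\qquad(y\ge1).
\end{equation}
For $z\ge1$ and $0<\theta\le1$, let $\cP_z(X,\theta)$ be the set of admissible
pairs $(a,b)$ such that $\N(ab)\le X$, $\N(b)\le X^\theta$, and
$\varpi^2\nmid ab$ whenever $\N(\varpi)\le z$. Apart from the two size
conditions, membership depends only on the classes of $a$ and $b$ modulo
\[
Q_z=9\prod_{\N(\varpi)\le z}\varpi^2 .
\]

\begin{lem}\label{lem:count}
We have $|\cP_z(X,\theta)|=\theta C_zX\log X+O_z(X)$, where $C_z$ depends only on
$z$ and $\inf_zC_z>0$. The number of pairs in $\cP_z(X,1)$ with $ab$ not
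square-free is $O(z^{-1}X\log X)$, with an absolute implied constant.
\end{lem}

\begin{proof}
Fix the classes of $a$ and $b$ modulo $Q_z$. Count the $a$ by \eqref{lattice}
with $y=X/\N(b)$, and then sum over $b$ by \eqref{lattice} and partial summation.
The result is
\[
\frac{4\pi^2}{3\N(Q_z)^2}\,\theta X\log X+O_z(X).
\]
So the first formula holds with $C_z=4\pi^2\delta_z/3$, where $\delta_z$ is the
proportion of pairs of classes that are allowed. Now $\varpi^2\mid ab$ means that
\begin{equation}\label{cases}
\varpi^2\mid a,\qquad\text{or}\qquad\varpi^2\mid b,\qquad\text{or}\qquad
\varpi\text{ divides both $a$ and $b$}.
\end{equation}
Since $9$ of the $81^2$ pairs of classes modulo $9$ are admissible, the Chinese
remainder theorem gives
$\delta_z\ge3^{-6}\prod_\varpi(1-3\N(\varpi)^{-2})>0$.

Dividing out $\varpi$ shows that each case of \eqref{cases} holds for
$O(\N(\varpi)^{-2}X\log X)$ pairs with $0<\N(ab)\le X$. Summing over
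$\N(\varpi)>z$ gives the last assertion.
\end{proof}

\section{Definition of the Test Function}

From here to the end of section \ref{sec:class}, $Q,b,r$ are as in Theorem
\ref{thm:class}. Implied constants and $o(1)$ terms may depend on $Q$ and on the
fixed functions below, but not on $a$, $b$ or $r$. Put $A=X/\N(b)$, so that
\begin{equation}\label{YA}
Y/A\le X^{98/99-99/100}=X^{-1/9900}.
\end{equation}
Fix a smooth $W:\C\to[0,1]$, supported in the unit disc, with
$\int_\C W\ge0.99\pi$. For a function $H$ of $a$, define the average
\[
\E[H]=\sum_{a\equiv r\mod Q}H(a)\,W\Bigl(\frac a{\sqrt A}\Bigr)\Big/
\sum_{a\equiv r\mod Q}W\Bigl(\frac a{\sqrt A}\Bigr).
\]
Every pair $(a,b)$ that contributes is admissible and has $\N(ab)\le X$.

\begin{lem}\label{lem:poisson}
Let $q$ be prime to $Q$, with $\N(q)\le Y$. If $H(a)$ depends only on $a$ modulo
$q$, then
\[
\E[H]=\frac1{\N(q)}\sum_{x\mod q}H(x)+O\bigl(X^{-2}\max|H|\bigr).
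\]
\end{lem}

\begin{proof}
The lattice $Qq\ring$ has covolume $\sqrt3\,\N(Qq)/2$, and its dual is a rotated
copy of $\frac{2}{\sqrt3|Qq|}\ring$. The Fourier transform of $W$ decays rapidly,
so Poisson summation gives, for every $y\in\ring$ and $B\ge2$,
\begin{equation}\label{poisson}
\sum_{a\equiv y\mod{Qq}}W\Bigl(\frac a{\sqrt A}\Bigr)
=\frac{2A}{\sqrt3\,\N(Qq)}
\biggl(\int_\C W+O_B\Bigl(\Bigl(\frac{\N(Qq)}A\Bigr)^B\Bigr)\biggr).
\end{equation}
By \eqref{YA}, the error term is $O(X^{-2})$ for a large fixed $B$. Dividing by
the same formula for $q=1$, we see that $\E$ gives each class modulo $q$ the
weight $(1+O(X^{-2}))/\N(q)$.
\end{proof}

\subsection{Sums over Primes}
For $u$ as in \eqref{wbound}, define a real function of $a$ by
\[
S(u)=\sum_{\varpi\nmid Qb}w_u(\varpi)\,\xi_\varpi,\qquad
\xi_\varpi=\xi_\varpi(a)=2\re\chi_\varpi(ab^2).
\]

\begin{lem}\label{lem:moments}
Let $k\le3$. For $1\le j\le k$, let $u_j$ be a fixed piecewise linear function,
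not necessarily continuous, supported in $[-\sigma_j,\sigma_j]$. If
$\sigma_1+\dots+\sigma_k\le1$, then
\[
\E\bigl[S(u_1)\cdots S(u_k)\bigr]=O\Bigl(\frac1{\cL}\Bigr)+
\begin{cases}
\displaystyle2\int_0^\infty x\,u_1(x)u_2(x)\,dx&\text{if }k=2,\\[2mm]
0&\text{if }k=1,3.
\end{cases}
\]
\end{lem}

\begin{proof}
Expand the product. Each term $\xi_{\varpi_1}\cdots\xi_{\varpi_k}$ that occurs is
periodic modulo $q=\varpi_1\cdots\varpi_k$, and $\N(q)\le Y$. By Lemma
\ref{lem:poisson} and \eqref{wbound}, we may replace its average by its mean
modulo $q$, at a total cost of $O(X^{-2}Y^{1/2})$.

Since $\varpi\nmid b$, the function $\xi_\varpi$ equals $2$ on one third of the
non-zero classes modulo $\varpi$, equals $-1$ on the other two thirds, and
vanishes on the zero class. Its mean is therefore $0$, and its mean square is
$2-2/\N(\varpi)$. By the Chinese remainder theorem, a term has mean zero if some
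prime occurs in it exactly once. This settles $k=1$, and for $k=2,3$ it leaves
only $\varpi_1=\dots=\varpi_k$. For $k=3$ these terms contribute
\[
\ll\frac1{\cL^3}\sum_\varpi\frac{\log^3\N(\varpi)}{\N(\varpi)^{3/2}}
\ll\frac1{\cL^3}.
\]
For $k=2$ they contribute
\[
\frac2{\cL^2}\sum_{\varpi\nmid Qb}\frac{\log^2\N(\varpi)}{\N(\varpi)}\,
(u_1u_2)\Bigl(\frac{\log\N(\varpi)}{\cL}\Bigr)+O\Bigl(\frac1{\cL^2}\Bigr).
\]
Restoring the $O(\cL)$ primes that divide $Qb$ costs $O(1/\cL)$, and the claim
follows from \eqref{mertens} by partial summation.
\end{proof}

\subsection{The Test Function}

\begin{defn}
Let $f$, $g$ and $h$ be the indicator functions of $[-\frac12,\frac12]$,
$[-\frac16,\frac16]$ and $[-\frac13,\frac13]$, respectively. Put $P=S(h)$ and
\[
\Phi_a(t)=\bigl(\widehat f(t)+P(a)\,\widehat g(t)\bigr)^2 .
\]
\end{defn}

As $\widehat f$, $\widehat g$ and $P$ are real, we have $\Phi_a\ge0$ on $\R$, and
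$\Phi_a(0)=(1+P/3)^2$. Moreover, $\Phi_a$ is the Fourier transform of
$f*f+2P\,f*g+P^2g*g$. The corresponding sum over primes is
\[
T=S(f*f)+2P\,S(f*g)+P^2S(g*g).
\]
The functions $f*f$, $f*g$, $g*g$ are supported in $|x|\le1,\frac23,\frac13$,
respectively, so each of the three terms of $T$ satisfies the support condition
of Lemma \ref{lem:moments}. Since $f*g=\frac13$ on the support of $h$, that lemma
gives
\begin{equation}\label{averages}
\E[P]=o(1),\qquad\E[P^2]=\frac19+o(1),\qquad\E[T]=\frac2{27}+o(1).
\end{equation}
Only the middle term of $T$ contributes to the constant $2/27$.

\section{Lower Bound for the Proportion of Non-vanishing}

\subsection{Proof of Theorem \ref{thm:class}}\label{sec:class}
Let $G(a)$ be $1$ if $(a,b)$ is good and $0$ otherwise, and put $\eta=\E[G]$.

Take $a\equiv r\mod Q$ with $\N(a)\le A$ and $ab^2$ not a cube, and let
$\chi\in\sF$ be the character in \eqref{induce}. By GRH its ordinates $\gamma$
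are real, and one of them is $0$ if $G(a)=0$. Hence
\[
(1-G)\Bigl(1+\frac P3\Bigr)^2\le\sum_\gamma\Phi_a(\gamma\cL).
\]
Apply Lemma \ref{lem:explicit} to the fixed functions $u=f*f$, $f*g$ and $g*g$,
whose values at $0$ are $1$, $\frac13$ and $\frac13$. By \eqref{induce}, the
prime sum in that lemma agrees with $S(u)$ except at the $O(\cL)$ primes dividing
$Qab$. By \eqref{wbound}, these primes contribute
\[
\ll\frac1{\cL}\sum_{\varpi\mid Qab}\N(\varpi)^{-1/3}\ll\cL^{-1/3}.
\]
Combine the three formulas with the coefficients $1$, $2P$, $P^2$. The
coefficient of $(\log n_\chi)/\cL$ is $1+\frac23P+\frac13P^2>0$, and
$(\log n_\chi)/\cL\le99/98$. Therefore
\begin{equation}\label{key}
(1-G)\Bigl(1+\frac P3\Bigr)^2\le
\frac{99}{98}\Bigl(1+\frac{2P}3+\frac{P^2}3\Bigr)-T
+O\Bigl(\frac{1+P^2}{\cL^{1/3}}\Bigr).
\end{equation}

If $ab^2$ is a cube, then \eqref{key} holds with an extra error $O(Y^{1/2})$,
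since $P\ll Y^{1/6}$ and $T\ll Y^{1/2}$ by \eqref{wbound}. Such an $a$ is a cube
times the cube-free part of $b$, so there are $O(A^{1/3})$ of them. The extra
error thus has average $O(A^{-2/3}Y^{1/2})=o(1)$. Averaging \eqref{key} and using
\eqref{averages}, we obtain
\[
\E\Bigl[(1-G)\Bigl(1+\frac P3\Bigr)^2\Bigr]
\le\frac{99}{98}\cdot\frac{28}{27}-\frac2{27}+o(1)=1-\frac5{189}+o(1).
\]
On the other hand, $(1+P/3)^2\ge1+2P/3$, and the Cauchy--Schwarz inequality gives
$\E[GP]\le(\eta\,\E[P^2])^{1/2}$. So, by \eqref{averages} again,
\[
\E\Bigl[(1-G)\Bigl(1+\frac P3\Bigr)^2\Bigr]
\ge1-\eta+\frac23\E[P]-\frac23\E[GP]\ge1-\eta-\frac29\sqrt\eta+o(1).
\]
Comparing the two bounds yields
\[
\eta+\frac29\sqrt\eta\ge\frac5{189}+o(1).
\]
For $\eta\le1/140$ the left side is less than $0.026$, whereas $5/189>0.0264$.
Hence $\eta>1/140$ for large $X$.

Since $W$ is at most the indicator function of the unit disc, \eqref{poisson}
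with $q=1$ shows that the number of $a\equiv r\mod Q$ with $\N(a)\le A$ and
$G(a)=1$ is at least
\[
\eta\sum_{a\equiv r\mod Q}W\Bigl(\frac a{\sqrt A}\Bigr)
\ge\Bigl(\frac{0.99}{140}+o(1)\Bigr)\frac{2\pi A}{\sqrt3\,\N(Q)}.
\]
As $0.99/140>1/144$, the theorem follows from \eqref{lattice}. \qed

\subsection{Proof of Theorem \ref{thm:posprop}}
Fix $z$ and take $Q=Q_z$. The set $\cP_z(X,1/100)$ is a disjoint union of sets
\[
\{(a,b):a\equiv r\mod Q,\ \N(ab)\le X\},
\]
in each of which $b$ and $r$ are fixed and satisfy \eqref{br}. By Theorem
\ref{thm:class}, at least $1/144$ of its pairs are good when $X$ is large.
Discard the pairs with $ab$ not square-free. By Lemma \ref{lem:count}, there
remain at least
\[
\Bigl(\frac{C_z}{14400}-O\Bigl(\frac1z\Bigr)\Bigr)X\log X-O_z(X)
\]
characters $\chi_{ab^2}\in\sF(X)$ with $\N(b)\le X^{1/100}$ and non-zero central
value. Their conjugates $\chi_{ba^2}$ also lie in $\sF(X)$ and have non-zero
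central value. This doubles the count, apart from the $O(X^{1/50})$ pairs in
which both $a$ and $b$ have norm at most $X^{1/100}$. Finally,
$|\sF(X)|\le|\cP_z(X,1)|=C_zX\log X+O_z(X)$ and $\inf_zC_z>0$. Therefore
\[
\liminf_{X\to\infty}\frac{\#\{\chi\in\sF(X): L(1/2,\chi)\ne0\}}{|\sF(X)|}
\ge\frac1{7200}-O\Bigl(\frac1z\Bigr)
\]
with an absolute implied constant. Letting $z\to\infty$ completes the proof. \qed

\end{document}
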